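\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\define}[1]{\textbf{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fr}{fr}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
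\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Flows, orbit counts, and twisted Alexander polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landry, Minsky and Taylor used the veering polynomial to compute the exponential growth rate of the closed orbits that miss a carried surface, for a pseudo-Anosov flow without perfect fits. We find the asymptotic number of these orbits, for every pseudo-Anosov flow and every transverse surface. The flow may be Anosov, have perfect fits, or fail to be transitive. The asymptotics are read from a twisted Alexander invariant of the cut-open manifold, which we show to be exactly the Euler product over the closed orbits and unstable prong curves. As a consequence the counts depend only on the topology of that manifold and on the cone of positive classes. When the cut-open manifold contains no prong curve, we also interpret the constants topologically and give a topological criterion for the entropy function to be real analytic and strictly convex.
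\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\phi$ be a pseudo-Anosov flow on a $3$-manifold and let $S$ be a surface transverse to it. How many closed orbits of $\phi$ avoid $S$? A cohomology class $\xi$ of the cut-open manifold that is positive on these orbits assigns a length to each of them. It therefore gives a counting function and a growth rate,
\[
\pi_\xi(L)=\#\{\gamma:\xi(\gamma)\le L\},\qquad \gr(\xi)=\lim_{L\to\infty}\pi_\xi(L)^{1/L},
\]
where $\gamma$ runs over the primitive closed orbits that miss $S$. The main theorem of Landry--Minsky--Taylor \cite[Theorem 7.2 and Proposition 7.7]{LMT} says that $\gr(\xi)$ exists, is computed by their veering polynomial, and exceeds $1$ exactly when there are infinitely many such orbits. It assumes that $\phi$ has a singular orbit and no perfect fits, and that $S$ is carried by the dual veering triangulation.

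We strengthen this theorem in three ways. The assumptions on $\phi$ and $S$ are removed. The growth rate is replaced by an asymptotic formula for $\pi_\xi(L)$. Finally, the veering polynomial, which is built from a triangulation of the whole manifold, is replaced by a topological invariant of the cut-open manifold that counts the orbits exactly.

\subsection{Orbit counts}\label{sec:setup}
Throughout, $\ol M$ is a closed, connected, oriented $3$-manifold and $\phi$ is a pseudo-Anosov flow on it, in the sense of \cite[Section 4]{FM}. Anosov flows are included. Let $\kappa$ be a finite, possibly empty, union of closed orbits containing all the singular ones. Blowing up $\kappa$ gives a compact manifold $M$ with a flow tangent to its boundary. The closed orbits in $\partial M$ are the stable and unstable \define{prong curves} (see Section \ref{sec:blowup}).

Let $S\subset M$ be a compact, properly embedded surface transverse to the flow. It may be empty or disconnected. Up to isotopy, this includes every surface carried by the veering triangulation \cite[Theorem E]{LMTt}. Fix a component $N$ of the cut-open manifold $M|S$. The flow enters $N$ through a surface $R_-$, leaves through a surface $R_+$, and is tangent to $\partial_vN=N\cap\partial M$.

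Let $\mc O$ be the set of primitive closed orbits in the interior of $N$. From now on $\pi_\xi$ counts elements of $\mc O$. Let $\mc O^+$ consist of $\mc O$ and the unstable prong curves contained in $N$. As in \cite{LMT}, a class $\xi\in H^1(N;\R)$ is \define{positive} if it is positive on $\mc O^+$.

Put $G=H_1(N;\Z)/\mathrm{torsion}$. Let $\omega\colon\pi_1(N)\to\{\pm1\}$ record whether a loop preserves the coorientation of the stable foliation. We write $\Theta_N$ for the alternating product of the $\omega$-twisted Alexander polynomials of the pair $(N,R_-)$, and $\Theta_N^\xi(u)$ for its specialization under $g\mapsto u^{\xi(g)}$ (see Section \ref{sec:poly}). For $h,d>0$ set
\begin{align*}
Z_{h,d}&=h+\tfrac{2\pi i}{d}\Z, & E_{h,d}(L)&=\frac{d\,e^{hd\lfloor L/d\rfloor}}{1-e^{-hd}},\\
Z_{h,0}&=\{h\}, & E_{h,0}(L)&=\frac{e^{hL}}{h}.
\end{align*}
Here is the main result.

\begin{thm}[Asymptotics of closed orbits]\label{th:main}
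Let $\phi$ be any pseudo-Anosov flow, $S$ any transverse surface, and $N$ a component of $M|S$ with $\mc O\ne\emptyset$. For each positive class $\xi$, the function $\Theta_N^\xi$ has a smallest positive root $e^{-h}$, and $\gr(\xi)=e^h$. We have $h>0$ if and only if $\mc O$ is infinite.

Suppose that $h>0$, and let $m$ be the multiplicity of the root. Then there are $d_1,\dots,d_m\ge0$ such that the zeros of $s\mapsto\Theta_N^\xi(e^{-s})$ on the line $\mathrm{Re}\,s=h$ form the multiset $Z_{h,d_1}\sqcup\dots\sqcup Z_{h,d_m}$, and
\[
\pi_\xi(L)\sim\frac1L\sum_{j=1}^mE_{h,d_j}(L)\qquad\text{as }L\to\infty.
\]
\end{thm}

The zeros determine the $d_j$, so $\Theta_N$ determines the whole formula. If $h$ is the only zero on its vertical line, the formula reads $\pi_\xi(L)\sim m\,e^{hL}/hL$.

\subsection{The product formula}
The link between $\Theta_N$ and the flow is an identity with no correction terms.

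\begin{thm}[Product formula]\label{th:product}
If $N$ has a positive class then, after multiplication by a unit $\pm g$ of $\Z[G]$,
\[
\Theta_N=\prod_{\gamma\in\mc O^+}\bigl(1-[\gamma]\bigr).
\]
If $R_-$ and $R_+$ are both nonempty, then $\Theta_N$ is a polynomial, namely the first $\omega$-twisted Alexander polynomial of $(N,R_-)$.
\end{thm}

We always normalize $\Theta_N$ in this way. For example, let $\xi$ be integral and positive, and suppose that $\Theta_N^\xi(u)=\prod_i(1-\lambda_iu)$. By M\"obius inversion, exactly $\frac1n\sum_{k|n}\mu(n/k)\sum_i\lambda_i^k$ elements of $\mc O^+$ have $\xi(\gamma)=n$.

The flow enters the definition of $\Theta_N$ through $\omega$, but even this dependence can be removed.

\begin{cor}[Topological invariance]\label{cor:inv}
Let $N$ and $N'$ be obtained as above from two flows, possibly on different manifolds. Suppose that a homotopy equivalence $(N,R_-)\to(N',R_-')$ identifies some positive class of $N$ with a positive class of $N'$. Then it identifies $\Theta_N$ with $\Theta_{N'}$, and each $g\in G$ is represented by equally many elements of $\mc O^+$ for the two flows. In particular the positive cones and the growth rates agree.
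\end{cor}

\subsection{Entropy and product annuli}
The entropy function $\ent=\log\gr$ on the cone of positive classes need not be analytic or strictly convex. In \cite[Theorem 9.3]{LMT} these properties are obtained from a dynamical hypothesis called essential transitivity. Our last theorem gives topological conditions for them, and explains the constants $m$ and $d_j$. Unlike the results above, it is proved only when $N$ contains no prong curve.

Call $N$ \define{basic} if the union of the complete orbits in $N$ is the $\omega$-limit set of one of them. Let $H_N\le H_1(N;\Z)$ be the group of classes having zero intersection number with every product annulus and product disk. These surfaces, and the term \emph{horizontally prime}, come from sutured manifold theory and are recalled in Section \ref{sec:entropy}.

\begin{thm}[Entropy]\label{th:entropy}
Suppose that $N$ has a positive class, contains a closed orbit, and contains no prong curve.
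\begin{enumerate}
\item One can cut $N$ along transverse surfaces that miss $\mc O$ so that every piece containing a closed orbit is basic. If $\phi$ is transitive and $N$ is horizontally prime, then $N$ is already basic.
\item If $N$ is basic, then the subgroup of $H_1(N;\Z)$ generated by $\mc O$ is $H_N$.
\item Let $N$ be basic and $\mc O$ infinite. Then in Theorem \ref{th:main} we have $m=1$, and $d_1$ is the positive generator of $\xi(H_N)$, or $0$ if this group is dense. The entropy function is real analytic and tends to infinity at the boundary of the positive cone. It is strictly convex if and only if every product annulus and product disk separates $N$.
\end{enumerate}
\end{thm}

\subsection{Connections to previous and ongoing work}
When $S=\emptyset$, a positive class makes the flow a suspension, and Theorem \ref{th:product} is essentially known. Fried related homology zeta functions to entropy \cite{Fr82} and to Reidemeister torsion \cite{Fr83}. McMullen introduced the Teichm\"uller polynomial \cite{Mc00}, and Parlak identified its veering generalization with a twisted Alexander polynomial \cite{Pa}. Further identities for uncut flows are due to J\'ez\'equel--Zung \cite{JZ} and Alfieri--Tsang \cite{AT}. Our proof of Theorem \ref{th:product} uses Fried's Lefschetz method and the cross section criterion of Schwartzman and Sullivan \cite{Sc,Su}, which Cantwell--Conlon applied to sutured manifolds \cite{CC}. The analytic input to Theorem \ref{th:main} is the prime orbit theorem of Parry--Pollicott for graphs \cite{PP}. Most of the work lies in making these tools apply to the cut flow, whose invariant set may meet the boundary and is then not hyperbolic.

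For $S\ne\emptyset$, the closest result after \cite{LMT} is due to Y.~Huang \cite{Hu}. For flows without perfect fits, he constructs a semiflow on the guts of Agol--Zhang \cite{AZ}, and shows that its growth rate exists and that its entropy is continuous and convex. For transitive flows with perfect fits, veering methods apply after more orbits are drilled out \cite{LMTt}. In this way J.~Huang and Taylor identify positive cones with foliation cones in the closed atoroidal case \cite{HT}. For suspension flows, the growth rates are stretch factors of endperiodic maps, and Landry--Minsky--Taylor characterize these topologically \cite{LMTe}. Landry--Tsang \cite[Section 11.1]{LT} proposed that there should be a sutured version of the Teichm\"uller polynomial that sees these stretch factors. The invariant $\Theta_N$ plays this role once the singular orbits are removed. To our knowledge, neither the asymptotic formula nor the product formula was available for cut flows, even under the hypotheses of \cite{LMT}.

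Subgraphs of a Markov graph were attached to faces of a fibered cone by Liu \cite{Liu}. The decomposition in Theorem \ref{th:entropy} is close in spirit to the models of B\'eguin--Bonatti \cite{BB} and to Marty's work on partial cross sections \cite{Ma}. That annuli can obstruct strict convexity was observed in \cite[Section 9.1]{LMT}.

\subsection{Outline of paper}
Section \ref{sec:background} collects background. In Section \ref{sec:coding} we code the orbits in $N$ by a finite graph that maps into $N$. Theorem \ref{th:product} is proved in Section \ref{sec:product}, and Theorem \ref{th:main} and Corollary \ref{cor:inv} follow in Section \ref{sec:growth}. Section \ref{sec:entropy} contains the proof of Theorem \ref{th:entropy}.

\section{The blown-up flow, Markov partitions, and the polynomial}\label{sec:background}

This section fixes notation and states the known results that we use.

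\subsection{The blown-up flow}\label{sec:blowup}
The stable and unstable half-leaves at an orbit of $\kappa$ divide a small transverse disk into \define{quadrants}. The first return map to a given quadrant has the form
\begin{equation}\label{eq:model}
(a,b)\mapsto(\lambda a,\mu b),\qquad a,b\ge0,\quad 0<\mu<1<\lambda.
\end{equation}
For a singular orbit this is the local model in the definition of $\phi$. For a regular orbit it holds in $C^1$ coordinates \cite{Ha}.

We obtain $M$ by passing to polar coordinates in the transverse disks, using the local model at the singular orbits. It is a smooth compact manifold with a smooth nonvanishing vector field $X$ tangent to $\partial M$. The interior orbits of $X$ are the orbits of $\phi$ in $\ol M\ssm\kappa$.

Each quadrant sweeps out a closed \define{quadrant annulus} in $\partial M$, with transverse coordinate $b/a\in[0,\infty]$. This annulus is bounded by a stable prong curve ($b/a=\infty$) and an unstable prong curve ($b/a=0$), which are parallel as oriented curves. All its other orbits run from the first to the second. Prong curves are hyperbolic orbits of $X$ with positive eigenvalues. An unstable one attracts along $\partial M$ and repels in the normal direction, and a stable one does the opposite.

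The stable foliation is nonsingular on the interior of $M$, so the character $\omega$ is defined. Since $M$ is orientable, both eigenvalues of an interior closed orbit $\gamma$ have sign $\omega(\gamma)$. On prong curves $\omega=1$.

Let $K$ be the union of the complete orbits in $N$. It is compact and disjoint from $R_\pm$. We call an interior orbit \define{free} if it lies on no stable or unstable leaf through $\kappa$. An orbit on such a leaf tends to $\partial M$ in one direction. So an interior orbit that is recurrent in both directions is free, and in particular so is each element of $\mc O$.

\subsection{Markov partitions}
Every pseudo-Anosov flow has a Markov partition by finitely many transverse rectangles. This is due to Ratner and Brunella for transitive flows and to Iakovoglou \cite{Ia} in general. Cut each rectangle along the stable and unstable segments through its points of $\kappa$. Since $\kappa$ is invariant, the Markov property is preserved. We may therefore assume that $\kappa$ meets each rectangle only in corners. Near such a corner the rectangle fills one quadrant.

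The transition graph $D_0$ has a vertex for each rectangle. It has a directed edge $e$ for each flow box $B_e$ swept out by the first return from a subrectangle of one rectangle to a subrectangle of the next. We regard a box as a cube mapped into $\ol M$, so that it is contractible even if its top meets its bottom. Paths and cycles are always directed. We use the following standard properties.
\begin{itemize}
\item[(M1)] The boxes cover $\ol M$ and have disjoint interiors. The orbit segments that follow a given finite path form a box.
\item[(M2)] Each bi-infinite path is followed by exactly one orbit. Each orbit follows some path. A closed orbit follows only finitely many, all periodic.
\item[(M3)] Only finitely many primitive closed orbits meet the boundary of a rectangle; we call them \define{exceptional}. The other primitive closed orbits correspond bijectively to the primitive cycles that do not code exceptional orbits.
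\end{itemize}

\subsection{The polynomial}\label{sec:poly}
Let $\wt N$ be the universal cover of $N$ and $\wt R_-$ the preimage of $R_-$. The cellular chain complex $C_*(\wt N,\wt R_-)$ is a right $\Z[\pi_1N]$-module by $\sigma\cdot g=g^{-1}\sigma$. Given a character $\epsilon\colon\pi_1(N)\to\{\pm1\}$, tensor this complex with $\Z[G]$ along $g\mapsto\epsilon(g)[g]$. Let $\Delta_i^\epsilon\in\Z[G]$ be the order of the $i$th homology module. If these orders are all nonzero, set
\[
\Theta(\epsilon)=\prod_i(\Delta_i^\epsilon)^{(-1)^{i+1}},\qquad\Theta_N=\Theta(\omega).
\]
This is defined up to a unit $\pm g$, and we write $\doteq$ for equality up to a unit. It is a homotopy invariant of $(N,R_-,\epsilon)$.

By \cite[Theorem 4.7]{Tu}, if a finite based free complex over $\Z[G]$ is acyclic over the field of fractions, then its Reidemeister torsion equals, up to a unit, this alternating product of the orders of its homology modules.

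The \define{specialization} of $P=\sum a_gg$ at $\xi$ is $P^\xi(u)=\sum a_gu^{\xi(g)}$. For a quotient with $Q^\xi\ne0$ we put $(P/Q)^\xi=P^\xi/Q^\xi$. Infinite products are taken in the \define{Novikov ring} of $\xi$. This consists of the formal sums $\sum a_gg$ having, for each $L$, only finitely many terms with $\xi(g)\le L$. It is an integral domain. For such a sum $\Pi$, the equation $\Pi=P/Q$ means $Q\Pi=P$, a condition that does not involve $\xi$.

\subsection{Cycles in directed graphs}
Let $J$ be a finite strongly connected directed graph with at least one edge. Its \define{Perron polynomial} is $P_J=\det(I-A)\in\Z[H_1(J)]$, where $A_{vw}$ is the sum of the edges from $v$ to $w$. Let $\ell\in H^1(J;\R)$ be positive on cycles.

\begin{fact}\label{fact:graph}
We have $P_J=\prod_c(1-[c])$, where $c$ runs over the primitive cycles. Suppose that $J$ is not a single cycle. Let $d$ be the positive generator of the group generated by the numbers $\ell(c)$, or $0$ if this group is dense. Then there is $h=h_J(\ell)>0$ with the following properties.
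\begin{enumerate}
\item The zeros of $P_J^\ell(e^{-s})$ with $\mathrm{Re}\,s\ge h$ are simple and form the set $Z_{h,d}$.
\item The number of primitive cycles with $\ell(c)\le L$ is asymptotic to $E_{h,d}(L)/L$.
\item On the cone of classes positive on cycles, $h_J$ is real analytic and strictly convex, and it tends to infinity at the boundary.
\end{enumerate}
\end{fact}

The product expansion follows from $\log\det(I-A)=-\sum\tr(A^n)/n$. The class $\ell$ is represented by positive edge lengths \cite[Lemma 5.1]{Mc15}. Item (1) is then the Perron--Frobenius theorem with Wielandt's case of equality, and (2) is the prime orbit theorem for suspensions of shifts of finite type; see \cite[Chapters 4--6]{PP}. Item (3) is \cite[Theorem 5.2]{Mc15}.

\section{Coding the cut flow}\label{sec:coding}

A class on $N$ need not extend to $M$. So we need a graph that codes the orbits up to homotopy \emph{inside} $N$. It takes the place of the restricted flow graph of \cite{LMT}.

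\begin{proposition}[Coding]\label{prop:coding}
There are a finite directed graph $D$ and a map $\iota\colon D\to N$ with the following properties.
\begin{enumerate}
\item The image of each cycle is homotopic in $N$ to a positive multiple of an element of $\mc O^+$. Each element of $\mc O$ has a positive multiple that arises in this way.
\item After finitely many are discarded on each side, the primitive cycles of $D$ correspond bijectively to the elements of $\mc O$, and corresponding loops are homotopic in $N$.
\item Let $\alpha$ be a closed $1$-form on $N$ representing a positive class. Along each free orbit in $K$,
\[
\liminf_{T\to\infty}\frac1T\int_0^T\alpha(X)\,dt>0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x=(e_i)_{i\in\Z}$ be a path in $D_0$. Let $B_n(x)\subset B_{e_0}$ be the box formed by the segments whose orbits follow $e_{-n}\cdots e_n$. These boxes decrease to a single orbit segment $s(x)$, which depends continuously on $x$. Let $\wh B_n(x)$ be the closure in $M$ of $B_n(x)\ssm\kappa$, and put $\wh s(x)=\bigcap_n\wh B_n(x)$.

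If $s(x)\not\subset\kappa$, then $\wh s(x)=s(x)$. Otherwise $s(x)$ is an edge of the cube $B_{e_0}$. In that case $\wh s(x)$ lies in the quadrant annulus $A(x)$ determined by $B_{e_0}$ along this edge.

Let $\Sigma_0$ be the set of paths followed by free orbits in $K$, and let $\Sigma$ be its closure. The set $\Sigma$ is compact and shift invariant.

\begin{claim}
If $x\in\Sigma$, then $\wh s(x)\subset K$.
\end{claim}

\begin{proof}[Proof of claim]
Choose $x^k\in\Sigma_0$ tending to $x$. If $s(x)\not\subset\kappa$, the claim holds because $K$ is closed.

Suppose that $s(x)\subset\kappa$. The orbit through $s(x^k)$ is free, so for large $k$ the initial point of $s(x^k)$ lies in the open quadrant. Its coordinates $(a_k,b_k)$ in \eqref{eq:model} tend to $(0,0)$. Apply the return map, or its inverse, until the slope $b/a$ first lies in $[1,\lambda/\mu]$. During this process both coordinates stay at most $(\lambda/\mu)\max(a_k,b_k)$. The resulting points of $K$ therefore accumulate at a point in the interior of $A(x)$.

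Hence $K$ contains an orbit $o$ in the interior of $A(x)$. Being closed, it also contains $\partial A(x)$. So a component of $\partial S$ meeting $A(x)$ would lie in the interior of $A(x)$. It is transverse to a nonvanishing field, so it would be essential and would separate the two prong curves. It would then meet $o$, which is impossible. Thus $A(x)$ misses $S$, and $A(x)\subset K$.
\end{proof}

The sets $\{x:\wh B_n(x)\cap S=\emptyset\}$ are open and increase with $n$. By the claim they cover $\Sigma$. So we can fix $n\ge1$ such that $\wh B_{n-1}(x)$ misses $S$ for all $x\in\Sigma$. Each of these sets is connected and meets $K$, so it lies in $N$.

The vertices of $D$ are the words of length $2n$ that occur in $\Sigma$, and its edges are the words of length $2n+1$ that occur. An edge runs from its initial subword to its final subword. To an edge $w=e_{-n}\cdots e_n$ we attach the box $B(w)=B_n(x)$, where $x\in\Sigma$ extends $w$. To a vertex $v=e_{-n}\cdots e_{n-1}$ we attach the rectangle $R(v)$ of points in the bottom of $B_{e_0}$ whose orbits follow $v$. If $w$ runs from $v$ to $v'$, then $B(w)$ has its bottom in $R(v)$ and its top in $R(v')$.

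By the choice of $n$, the sets $R(v)\ssm\kappa$ and $B(w)\ssm\kappa$ lie in $N$. They are contractible, since $\kappa$ removes only corners and edges. Let $\iota$ send $v$ to an interior point of $R(v)$, and send $w$ to a path that avoids $\kappa$ and passes through $R(v)$, $B(w)$ and $R(v')$ in turn. An arc that avoids $\kappa$ and runs through the boxes of a path in $D$ is then homotopic in $N$ to the image of that path, with its endpoints sliding in the rectangles.

(1) A cycle $c$ of $D$ gives a periodic path $x$ in $D_0$, and so a closed orbit $\gamma$. If $\gamma\not\subset\kappa$, then $\gamma$ runs through the boxes of $c$. So it lies in $N$, and a positive multiple of it is homotopic to $\iota(c)$. If $\gamma\subset\kappa$, then the boxes of $c$ fill a neighborhood of $\gamma$ in one of its suspended quadrants. Their closures in $M$ contain $A(x)$, so $A(x)\subset N$. Pushing the core of $A(x)$ slightly into the boxes, we see that $\iota(c)$ is homotopic to a positive multiple of the unstable prong curve in $\partial A(x)$. Conversely, each element of $\mc O$ is free, so by (M2) it follows a periodic path in $\Sigma_0$. This path gives a cycle of $D$.

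(2) The primitive cycles of $D$ form a subset of the primitive cycles of $D_0$. We have just seen that a cycle coding a nonexceptional orbit belongs to this subset exactly when the orbit is in $\mc O$. Now apply (M2) and (M3).

(3) A free orbit in $K$ follows a path in $D$. The time needed to cross a box is bounded, so in time $T$ the orbit crosses at least $c_1T-1$ boxes, for some $c_1>0$. On each $R(v)\ssm\kappa$ the form $\alpha$ has a bounded primitive, because near a corner this set lies in a contractible neighborhood of an arc of $\partial M$. So, up to a bounded error, the integral of $\alpha$ along the orbit is its integral along the image of the path. The path decomposes into simple cycles and a remainder of bounded length. By (1), $\alpha$ has positive integral on each of the finitely many simple cycles. The integral is therefore at least $c_2T-C$ with $c_2>0$.
\end{proof}

\begin{corollary}\label{cor:cone}
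The positive classes form an open cone defined by finitely many integral inequalities. If $\xi$ is positive, then for each $L$ only finitely many $\gamma\in\mc O^+$ have $\xi(\gamma)\le L$.
\end{corollary}

\begin{proof}
By (1), a class is positive exactly when it is positive on the simple cycles of $D$ and on the unstable prong curves in $N$. Its value on a cycle then grows at least linearly with the number of edges. The second statement follows from (2).
\end{proof}

\section{The product formula}\label{sec:product}

We prove the product formula for every character, since Corollary \ref{cor:inv} needs this generality.

\begin{theorem}\label{th:twisted}
Suppose that $N$ has a positive class. Then for each character $\epsilon\colon\pi_1(N)\to\{\pm1\}$ the orders $\Delta_i^\epsilon$ are nonzero, and
\[
\Theta(\epsilon)\doteq\prod_{\gamma\in\mc O^+}\bigl(1-\epsilon(\gamma)\omega(\gamma)[\gamma]\bigr).
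\]
\end{theorem}

The first two steps of the proof produce a cross section. The third computes $\Theta(\epsilon)$ from the return map, and the fourth counts the periodic points of that map.

\subsection{Step 1: Isolated stable prong curves}
Call a stable prong curve $c\subset N$ \define{isolated} if its component $A$ of $\partial_vN$ contains no unstable prong curve. A positive class is positive on every other closed orbit of $X$ in $N$, but it need not be positive on $c$. We remove these curves by changing the vector field.

\begin{lemma}\label{lem:modify}
There is a smooth nonvanishing vector field $X'$ on $N$ such that:
\begin{enumerate}
\item $X'=X$ near $R_\pm$, and $X'$ is tangent or outward pointing along $\partial_vN$;
\item the union $K'$ of the complete $X'$-orbits in $N$ lies in $K$, and $X'=X$ near $K'$;
\item the closed orbits of $X'$ are those of $X$ in $N$, other than the isolated stable prong curves.
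\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\subset A$ be isolated. Stable and unstable prong curves alternate, so $A$ is an annulus whose only closed orbit is $c$. All other orbits in $A$ leave through $R_+$.

The orbit $c$ is hyperbolic, repelling along $A$ and attracting in the normal direction. So it has a neighborhood $U=S^1\times[-1,1]\times[0,\delta]$, with coordinates $(z,\theta,r)$, such that $U\cap A=\{r=0\}$, $Xr<0$ where $r>0$, and $X$ exits along $\theta=\pm1$. If $\delta$ is small, an orbit that exits along $\theta=\pm1$ reaches $R_+$ without returning to $U$, because this is true in $A$. In particular no closed orbit other than $c$ meets $U$.

Put $X'=X-\beta\,\partial_r$, where $\beta\ge0$ is positive on $c$ and is supported in $U$ away from its frontier. Suppose that a forward $X'$-orbit stays in $U$ for all time. Since $r$ is nonincreasing, $X'r=0$ on its limit set. Hence $r=\beta=0$ there. The limit set is then a compact $X$-invariant subset of $A$ that misses $c$, which is impossible. So every $X'$-orbit that meets $U$ leaves $N$. Making this change at each isolated curve proves the lemma.
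\end{proof}

\subsection{Step 2: A transverse closed form}

\begin{lemma}\label{lem:form}
Each positive class is represented by a closed $1$-form $\alpha$ with $\alpha(X')>0$ on $N$.
\end{lemma}

\begin{proof}
We use Sullivan's duality argument \cite{Su}. Let $\alpha$ be any representative, and suppose that no function $\alpha(X')+X'f$ with $f\in C^\infty(N)$ is strictly positive. By the Hahn--Banach theorem there is a probability measure $\nu$ on $N$ with
\[
\int\alpha(X')\,d\nu\le0\qquad\text{and}\qquad\int X'f\,d\nu=0\quad\text{for all }f.
\]
Extend $X'$ to a complete field on an open manifold containing $N$. The second condition says that $\nu$ is invariant under its flow. Hence $\nu$ is supported in $K'$. Passing to an ergodic component, we may take $\nu$ to be ergodic.

If $\nu$ is supported in $\partial M$, it is carried by a prong curve in $K'$. This curve is an unstable prong curve or is parallel in $\partial_vN$ to one, so $\int\alpha(X')\,d\nu>0$. Otherwise almost every orbit is interior and recurrent in both directions, hence free. Then Proposition \ref{prop:coding}(3) and the ergodic theorem give $\int\alpha(X')\,d\nu>0$. In both cases we have a contradiction.
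\end{proof}

If $\mc O^+$ is empty, the zero class is positive, so some function increases strictly along $X'$. The backward flow then deformation retracts $N$ to $R_-$, and both sides of Theorem \ref{th:twisted} equal $1$.

Assume from now on that $\mc O^+\ne\emptyset$. By Corollary \ref{cor:cone} there is a primitive integral positive class $\xi$. Take $\alpha$ from Lemma \ref{lem:form}, and rescale $X'$ so that $\alpha(X')=1$. Write $\alpha=df$ with $f\colon N\to\R/\Z$. After adding a constant, we may assume that $0$ is a regular value of $f$ on each stratum of the manifold with corners $N$. Then $F=f^{-1}(0)$ is a compact surface, and $Y=F\cup R_-$ is a polyhedron with $F$ and $R_-$ as subpolyhedra.

\subsection{Step 3: A relative mapping torus}
For $t\ge0$ let $\psi_t\colon N\to N$ be the \emph{backward} flow of $X'$, stopped on reaching $R_-$. By Lemma \ref{lem:modify}(1) and transversality along $R_-$, this is a continuous semiflow. Its time-one map restricts to a map $\rho\colon Y\to Y$ that is the identity on $R_-$.

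Form the mapping torus $Y\times[0,1]/(y,1)\sim(\rho(y),0)$. Let $W$ be its quotient obtained by collapsing $R_-\times S^1$ to $R_-$.

\begin{lemma}
The map $q\colon W\to N$ given by $q(y,t)=\psi_t(y)$ is a homotopy equivalence relative to $R_-$.
\end{lemma}

\begin{proof}
For $x\in N$ choose $s\in[0,1]$ with $s\equiv f(x)$ modulo $\Z$, and put $p(x)=(\psi_s(x),1-s)$. The choices $s=0$ and $s=1$ give the same point of $W$, so $p$ is well defined and continuous. We have $qp=\psi_1$ and $pq(y,t)=(\rho(y),t)$. Each of these is the time-one map of a semiflow that fixes $R_-$.
\end{proof}

Let $\wt Y\subset\wt N$ be the preimage of $Y$. Lifting the semiflow gives a lift $\wt\rho\colon\wt Y\to\wt Y$ that commutes with the deck group. Let $\rho_i$ be the map induced on $C_i(\wt Y,\wt R_-)\otimes\Z[G]$ by a simplicial approximation, with coefficients twisted by $\epsilon$. By the lemma, the twisted homology of $(N,R_-)$ is the homology of the mapping cone of $1-\rho_*$.

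Let $\wt f\colon\wt N\to\R$ lift $f$, and put $\wt F_k=\wt f^{-1}(k)$. Since $\xi$ is primitive, each simplex of $F$ has a lift in $\wt F_0$, and we use such lifts as a basis. The map $\wt\rho$ sends $\wt F_0$ into the subcomplex $\wt F_{-1}\cup\wt R_-$, and so does its simplicial approximation. With our convention $\sigma\cdot g=g^{-1}\sigma$, the entries of $\rho_i$ are therefore combinations of elements $g$ with $\xi(g)=1$.

It follows that $\det(1-\rho_i)$ is $1$ plus terms on which $\xi$ is positive, and so is nonzero. Hence the mapping cone is acyclic over the field of fractions, and the $\Delta_i^\epsilon$ are nonzero. Computing the torsion of the cone gives
\begin{equation}\label{eq:torsion}
\Theta(\epsilon)\doteq\prod_i\det(1-\rho_i)^{(-1)^{i+1}}=\exp\sum_{n\ge1}\frac{L_n}{n},\qquad L_n=\sum_i(-1)^i\tr(\rho_i^n).
\end{equation}

\subsection{Step 4: Indices}
We use the twisted Lefschetz formula \cite{Fr83b,Ji}. It says that the alternating trace of $\wt\rho^{\,n}$ on $C_*(\wt Y)\otimes\Z[G]$ is the weighted sum of the indices of the fixed point classes of $\rho^n$. A fixed point $y$ with $\wt\rho^{\,n}(\wt y)=g^{-1}\wt y$ has weight $\epsilon(g)[g]$.

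The map $\rho^n$ retracts a neighborhood of $R_-$ in $Y$ onto $R_-$. So $R_-$ is isolated in the fixed set and contributes $\chi(R_-)$. This is also the alternating trace on the chains of $\wt R_-$, so it cancels in the relative trace $L_n$. Every other fixed point $y$ determines a closed orbit $\gamma_y$ of $X'$, possibly multiply covered, with $\xi(\gamma_y)=n$. Thus
\[
L_n=\sum_{y\in\mathrm{Fix}(\rho^n)\ssm R_-}\ind(\rho^n,y)\,\epsilon(\gamma_y)[\gamma_y].
\]
These fixed points are hyperbolic, so their indices can be computed from the linear parts. There are three cases.
\begin{itemize}
\item The point $y$ is interior. It is a saddle whose eigenvalues have sign $\omega(\gamma_y)$. Its index is $\operatorname{sign}\det(I-D\rho^n)=-\omega(\gamma_y)$.
\item The point $y$ lies on an unstable prong curve. Near $y$ the space $Y$ is a half-plane $\R\times[0,\infty)$. Since we flow backward, $\rho^n$ expands the first factor and contracts the second. The index is $(-1)\cdot1=-\omega(\gamma_y)$.
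\item The point $y$ lies on a stable prong curve. Now $\rho^n$ contracts the first factor and expands the second. An expansion of $[0,\infty)$ has index $0$, because adding a small positive constant removes its fixed point. So the index is $0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:twisted}]
By Lemma \ref{lem:modify}(3) and the list above, the orbits that contribute are exactly those in $\mc O^+$. An orbit $\gamma\in\mc O^+$ meets $F$ in $\xi(\gamma)$ points, and these are fixed by $\rho^n$ precisely when $n=k\,\xi(\gamma)$ for some $k\ge1$. Therefore
\[
\sum_{n\ge1}\frac{L_n}{n}=-\sum_{\gamma\in\mc O^+}\sum_{k\ge1}\frac1k\bigl(\epsilon(\gamma)\omega(\gamma)[\gamma]\bigr)^k.
\]
Substituting in \eqref{eq:torsion} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:product}]
Take $\epsilon=\omega$ to get the formula. If $R_-\ne\emptyset$, then the twisted $H_0$ of $(N,R_-)$ vanishes. If $R_+\ne\emptyset$, then $N$ collapses to a $2$-complex containing $R_-$. So $H_3=0$ and $H_2$ is a submodule of a free module. As $H_2$ is also torsion, it vanishes. Only $\Delta_1^\omega$ remains.
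\end{proof}

\section{Growth rates and asymptotics}\label{sec:growth}

We now combine the product formula with the coding of Section \ref{sec:coding}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose first that $\mc O$ is finite. Then $\Theta_N^\xi$ is a nonempty finite product of factors $1-u^{\xi(\gamma)}$. Its only positive root is $1$, and $\gr(\xi)=1$.

Now let $\mc O$ be infinite. Let $J_1,\dots,J_r$ be the strongly connected components of $D$ that carry more than one primitive cycle. They carry all but finitely many of the primitive cycles of $D$, and $r\ge1$ by Proposition \ref{prop:coding}(2). By that proposition, Theorem \ref{th:product} and Fact \ref{fact:graph},
\begin{equation}\label{eq:factor}
\Theta_N=\Xi\cdot\prod_{j=1}^r\iota_*P_{J_j},
\end{equation}
where $\Xi$ is a finite product of factors $(1-g)^{\pm1}$ with $\xi(g)>0$. In particular $\Theta_N^\xi$ is defined. The function $\Xi^\xi(e^{-s})$ has no zeros or poles with $\mathrm{Re}\,s>0$.

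Let $h_j>0$ and $d_j$ be the constants of Fact \ref{fact:graph} for $J_j$ and the class $\iota^*\xi$. Put $h=\max_jh_j$, and number the components so that $h_j=h$ exactly for $j\le m$. By \eqref{eq:factor} and Fact \ref{fact:graph}(1), the zeros of $\Theta_N^\xi(e^{-s})$ with $\mathrm{Re}\,s\ge h$ form the multiset $Z_{h,d_1}\sqcup\dots\sqcup Z_{h,d_m}$. So $e^{-h}<1$ is the smallest positive root of $\Theta_N^\xi$, and its multiplicity is $m$.

By Proposition \ref{prop:coding}(2), $\pi_\xi(L)$ differs by a bounded amount from the number of primitive cycles of length at most $L$ in the $J_j$. We apply Fact \ref{fact:graph}(2) to each of them. The components with $j>m$ contribute $O(e^{h'L})$ for some $h'<h$, and the others give the stated formula. Each $E_{h,d}(L)$ lies between two positive multiples of $e^{hL}$, so $\gr(\xi)=e^h$.
\end{proof}

In \cite{LMT} multiples of orbits are counted as well. There are $O(L\,\pi_\xi(L/2))$ of these, so they change neither the growth rate nor the asymptotic formula.

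\begin{proof}[Proof of Corollary \ref{cor:inv}]
Use the equivalence to identify the fundamental groups, and mark the objects of the second flow with primes. Computing $\Theta(\omega)$ from each flow by Theorem \ref{th:twisted} gives
\[
\prod_{\gamma\in\mc O^+}(1-[\gamma])\doteq\prod_{\gamma\in\mc O'^+}\bigl(1-\omega(\gamma)\omega'(\gamma)[\gamma]\bigr).
\]
Both sides have lowest term $1$ with respect to the common positive class $\xi$, so they are equal.

Let $n(g)$ be the sum of $1/k$ over the pairs $(\gamma,k)$ with $\gamma\in\mc O^+$ and $[\gamma]^k=g$, and define $n'(g)$ likewise. Apply $-\log$ to the equation. The coefficient of $g$ on the left is $n(g)$. On the right it is the sum defining $n'(g)$, with some signs changed. So $n(g)\le n'(g)$, and by symmetry $n=n'$. Exponentiating gives $\Theta_N=\Theta_{N'}$. Induction on $\xi(g)$ recovers from $n$ the number of elements of $\mc O^+$ in each class $g$.
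\end{proof}

\begin{remark}[Closed manifolds]
Let $S$ be a closed surface in $\ol M$ transverse to $\phi$, and let $\kappa$ be the union of the singular orbits. After a small isotopy along the flow, $S$ meets a neighborhood of $\kappa$ in the transverse disks of the local model, and so gives a transverse surface in $M$. Let $\xi$ be a class on a component of $\ol M|S$ that is positive on the closed orbits there. Its pullback to $N$ is positive, because each prong curve in $N$ covers a singular orbit that misses $S$. So Theorem \ref{th:main} applies. This extends \cite[Theorem 8.1]{LMT} to all pseudo-Anosov flows, without the \emph{strong} positivity assumed there.
\end{remark}

\begin{remark}[The veering polynomial]
In the setting of \cite{LMT}, Theorem 6.1 and Lemma 7.4 of that paper show that the restricted flow graph also has property (2) of Proposition \ref{prop:coding}. As in \eqref{eq:factor}, the veering polynomial of $N$ therefore equals $\Theta_N$ up to finitely many factors $(1-g)^{\pm1}$.
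\end{remark}

\section{Entropy functions and product annuli}\label{sec:entropy}

In this section we prove Theorem \ref{th:entropy}. We assume throughout that $N$ has a positive class.

A \define{product annulus} or \define{product disk} is a properly embedded surface $A=c\times[0,1]$, where $c$ is a circle or an arc, that meets $R_-$ in $c\times\{0\}$, meets $R_+$ in $c\times\{1\}$, and meets $\partial_vN$ in $\partial c\times[0,1]$. It need not be related to the flow in any way.

\begin{lemma}\label{lem:annuli}
The class of each element of $\mc O^+$ lies in $H_N$.
\end{lemma}

\begin{proof}
Let $a\colon G\to\Z$ be the intersection number with a product annulus or disk $A$. Let $N_A$ be the complement of an open product neighborhood of $A$. The pair $(A,A\cap R_-)$ is acyclic with any coefficients. By Mayer--Vietoris, $(N,R_-)$ and $(N_A,N_A\cap R_-)$ have the same twisted homology. Loops in $N_A$ lie in $\ker a$, so the complex of the second pair has a basis in which all boundary matrices have entries in $\Z[\ker a]$. Hence $Q\,\Theta_N=\pm gP$ for some $g\in G$ and some nonzero $P,Q\in\Z[\ker a]$.

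Expand $\Theta_N$ as in Theorem \ref{th:product}, and let $\Pi_k$ be the sum of the terms on which $a$ equals $k$. Then $Q\Pi_k=0$, and so $\Pi_k=0$, whenever $k\ne a(g)$. The constant term is $1$, so $\Theta_N=\Pi_0$. Therefore
\[
-\log\Theta_N=\sum_{\gamma\in\mc O^+}\sum_{k\ge1}\frac{[\gamma]^k}{k}
\]
is supported in $\ker a$. There is no cancellation in this sum, so $a(\gamma)=0$ for all $\gamma\in\mc O^+$.
\end{proof}

From now on $N$ satisfies the hypotheses of Theorem \ref{th:entropy}. A complete orbit in $\partial M$ accumulates on prong curves. So every orbit in $\partial_vN$ runs from $R_-$ to $R_+$, and $K$ is a locally maximal hyperbolic set in the interior of $N$.

We use the standard theory of such sets \cite{FH}. The chain recurrent part of $K$ has finitely many chain components, the \emph{basic sets}. Each is the forward limit set of one of its orbits, and closed orbits are dense in it. A sufficiently fine periodic pseudo-orbit in $K$ is shadowed by a closed orbit in $K$, and so is homotopic to it in $N$. If there is only one basic set, then every orbit of $K$ has both its limit sets there and is chain recurrent. In that case $K$ equals the basic set and $N$ is basic.

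\subsection{Cutting into basic pieces}
A surface is \define{taut} if it minimizes the Thurston norm in its class and no union of its components is null-homologous. A \define{horizontal surface} is a taut surface in $(N,\partial_vN)$ that meets each annulus of $\partial_vN$ in a core curve and divides $N$ into two parts, one containing $R_-$ and the other containing $R_+$. We call $N$ \define{horizontally prime} if, for each horizontal surface, one of the two parts is a product between that surface and $R_-$ or $R_+$; compare \cite[Section 3]{AZ}.

\begin{proof}[Proof of Theorem \ref{th:entropy}(1)]
Suppose that $K$ contains two basic sets. Multiply $X$ by a smooth nonnegative function that vanishes exactly on $R_-\cup R_+$. This gives a complete flow on $N$, for which $R_+$ is an attractor and $R_-$ is a repeller. Its chain components away from $R_\pm$ are the basic sets.

By Conley's theory \cite{Co}, some attractor contains exactly one of our two basic sets. Finite unions and intersections of attractors are attractors. So we may add $R_+$ to it, and then intersect it with the attractor dual to $R_-$. The new attractor contains $R_+$ and one of the two basic sets. Its dual repeller contains $R_-$ and the other.

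Let $\Omega$ be the complement of this attractor and repeller. The pair has a Lyapunov function, and a middle level set of it is compact and meets each orbit of $\Omega$ once. So the flow on $\Omega$ is free and proper with compact quotient, and it has a smooth section $S'$. This is a compact transverse surface that misses all closed orbits in $N$ and meets each orbit of $\partial_vN$ once. It separates the attractor from the repeller. Each component of $N|S'$ has fewer basic sets than $N$, and the first statement follows by induction.

Now let $\phi$ be transitive. Then transverse surfaces are taut in $M$ \cite[Theorem B]{LMTt}, so $S'$ is horizontal in $N$. If $N$ is horizontally prime, one side of $S'$ is a product. Each component of that side is a component of $M|(S\cup S')$, has a positive class, and has trivial twisted homology relative to its entry boundary. By Theorem \ref{th:product} it contains no closed orbit. But each side contains a basic set. This contradiction shows that $N$ is basic.
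\end{proof}

\subsection{The homology of a basic piece}

\begin{proof}[Proof of Theorem \ref{th:entropy}(2)]
Let $H\le H_1(N;\Z)$ be generated by $\mc O$. Lemma \ref{lem:annuli} gives $H\le H_N$. For the converse, let $\wh N\to N$ be the cover with deck group $H_1(N;\Z)/H$, with a lifted Riemannian metric. We will show that it is trivial outside a product region.

First we build a section over $K$, by Liv\v{s}ic's argument. Lift an orbit $o$ whose forward limit set is $K$. A long segment of $o$ with nearby endpoints closes up to a loop homotopic to a closed orbit. The class of this loop lies in $H$, so the lifted endpoints are equally near. Given any two nearby points of $o$, we compare both with a much later point of $o$ near them, and find that their lifts are near each other. So the lift is uniformly continuous and extends to a continuous section $\sigma$ over $K$. Like any section of a cover over a compact set, $\sigma$ extends over a neighborhood $V$.

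Let $T^s$ and $T^u$ be the compact sets of points whose forward and backward orbits, respectively, stay in $N$ for all time. Write $X_t$ for the flow and $\wh X_t$ for its lift. The sets $X_t(T^s)$ decrease to $K$, so one of them lies in $V$. For this $t$, the formula $x\mapsto\wh X_{-t}\,\sigma(X_tx)$ defines a section over $T^s$ that agrees with $\sigma$ on $K$. The same works for $T^u$. Since $T^s\cap T^u=K$, we get a section over $T=T^s\cup T^u$, and hence over an open neighborhood $V'$ of $T$.

Each orbit outside $T$ runs from $R_-$ to $R_+$, so the flow identifies $N\ssm T$ with $(R_-\ssm T)\times[0,1]$. The set $N\ssm V'$ is compact. So there is a compact subsurface $P\subset R_-\ssm T$ such that the closure $U$ of $N\ssm(P\times[0,1])$ lies in $V'$. Every loop in $U$ lifts to $\wh N$, so the image of $H_1(U)$ lies in $H$.

Let $\fr P$ be the frontier of $P$ in $R_-$. By excision and Lefschetz duality,
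\[
H_1(N,U)\cong H_1(P,\fr P)\cong\mathrm{Hom}\bigl(H_1(P,P\cap\partial R_-),\Z\bigr).
\]
The group $H_1(P,P\cap\partial R_-)$ is generated by embedded circles and arcs $c$. The image of a class $z\in H_1(N)$ evaluates on $c$ as the intersection number of $z$ with $c\times[0,1]$, which is a product annulus or disk. So a class in $H_N$ vanishes in $H_1(N,U)$. It therefore comes from $H_1(U)$ and lies in $H$.
\end{proof}

\subsection{The entropy function}

\begin{proof}[Proof of Theorem \ref{th:entropy}(3)]
Choose a nonexceptional orbit $\gamma_0\in\mc O$, and let $J$ be the strongly connected component of $D$ that codes it. Pick a point $p_0\in\gamma_0$ in the interior of one of its boxes $B(w)$. A closed orbit in $K$ that passes close enough to $p_0$ is nonexceptional, and by (M1) its cycle contains the edge $w$. So it is also coded by $J$.

Let $\gamma\in\mc O$ and $p\in\gamma$. Since $N$ is basic, there are arbitrarily fine pseudo-orbits in $K$ from $p_0$ to $p$ and back. Insert $k$ turns around $\gamma$ between them and apply shadowing. We get closed orbits $\delta_k$, possibly multiply covered, that pass close to both $p_0$ and $p$. They are coded by $J$, and in additive notation $[\delta_k]=z+k[\gamma]$ for a fixed class $z$.

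This has two consequences. First, if $\gamma$ is nonexceptional and $p$ is interior to one of its boxes, then the cycles of $\gamma$ and $\delta_k$ share an edge. So $J$ codes every nonexceptional orbit, and it is the only component appearing in \eqref{eq:factor}. Thus $m=1$ and $\ent=h_J\circ\iota^*$.

Second, for every $\gamma\in\mc O$ we have $[\gamma]=[\delta_2]-[\delta_1]=\lim_k[\delta_k]/k$. Together with Proposition \ref{prop:coding}(1), this shows that the cycles of $J$ and the elements of $\mc O$ generate the same subgroup of $H_1(N;\Z)$ and the same closed cone. By part (2) the subgroup is $H_N$, which gives the value of $d_1$. The cone is spanned by the finitely many simple cycles of $J$. So a class on the boundary of the positive cone vanishes on one of them, and $\iota^*$ sends it to the boundary of the positive cone of $J$. Fact \ref{fact:graph}(3) now shows that $\ent$ is real analytic and tends to infinity at the boundary.

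Finally, $h_J\circ\iota^*$ is strictly convex exactly when $\iota^*\colon H^1(N;\R)\to H^1(J;\R)$ is injective. The kernel of $\iota^*$ is the annihilator of $H_N$, which is spanned by the classes dual to product annuli and disks. These classes all vanish if and only if all those surfaces separate.
\end{proof}

\end{document}
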